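\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\WW}{\mathbb W}
\newcommand{\LL}{\mathbb L}
\newcommand{\RR}{\mathcal R}
\newcommand{\RP}{\mathcal R^{+}}
\newcommand{\FF}{\mathcal F}
\newcommand{\EE}{\mathcal E}
\newcommand{\EP}{\mathcal E_{\ge 0}}
\newcommand{\U}{\mathcal U}
\newcommand{\Ik}{\mathfrak I}
\newcommand{\Jk}{\mathfrak J}
\newcommand{\Nk}{\mathfrak N}
\newcommand{\nk}{\mathfrak n}
\newcommand{\eq}{\approx}
\newcommand{\AP}{\textsf{AP}}
\newcommand{\ZP}{\textsf{ZP}}
\newcommand{\TP}{\textsf{TP}}
\newcommand{\UP}{\textsf{UP}}
\newcommand{\PP}{\textsf{PP}}

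\begin{document}

\title{Numerosities of sets of tuples by padding with zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E65; secondary 03C20, 13F25.}

\begin{abstract}
We give a short proof of the theorem of Forti and Morana Roccasalvo that
equinumerosity relations on finitary sets of tuples of natural numbers
correspond to the gauge ideals of a ring of formal power series, and that
numerosities form the non-negative part of the quotient ring. A telescoping
argument shows that the numerosity of a set does not depend on the zeros
occurring in its tuples. Once zeros are ignored, every non-negative finitary
series comes from a set, and an equinumerosity is just a cancellative
congruence of a semiring.
\end{abstract}

\maketitle

\section*{Introduction}

This paper deals with \emph{equinumerosities}, that is, with notions of
``having the same size'' for sets of tuples of natural numbers under which a
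set is larger than its proper subsets. The main theorem of M.~Forti and
G.~Morana Roccasalvo \cite[Theorem 1.13]{FM} classifies them by the
\emph{gauge ideals} of a ring $\RR$ of power series, and identifies the
resulting sizes with the non-negative elements of a \emph{discretely ordered
ring}. We give a simpler, self-contained proof of that theorem.

Numerosities were introduced by V.~Benci and M.~Di Nasso \cite{BD} for
labelled sets, and were extended to sets of ordinals in \cite{BDF} and to
point sets over the real line in \cite{DF}. The closest forerunner of the
theorem is \cite[Theorem 4.5]{QSU}, which treats sets of fixed dimension,
under different axioms, by means of noncommutative series. The later paper
\cite{F} classifies finitely approximable numerosities by ultrafilters. It
assumes invariance under support preserving bijections, so it does not cover
the general case. The only proof of that case known to us is the original one.

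That proof first establishes sum and difference principles and the properties
of the ordering. It then takes the ideal \emph{generated} by the differences
of equinumerous sets, and analyses its elements in order to exclude positive
series. We need none of these steps. The new ingredient is Lemma~\ref{pad}:
one may append to each tuple \emph{its own} number of zeros without changing
the numerosity of a set. Consequently the first indeterminate can be set equal
to $1$, and the zeros become free labels that make sets disjoint and
multipliable (Lemma~\ref{real}). The ideal can then be written down directly.
The shift behind Lemma~\ref{pad} is the familiar one of Hilbert's hotel,
performed along finite paths, and the passage from a cancellative congruence
to an ideal of differences is standard algebra. The axioms, the characteristic
series and the gauge ideals are taken from \cite{FM}.

Two points in \cite{FM}, which we always quote from its arXiv version, call
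for correction. The ring $\RR$ is described there both as the ring generated
by the characteristic series and by explicit bounds. We use the first
description, because the bounds do not define a ring. Moreover, the copies of
a set used there do not have the disjointness property claimed for them;
variable padding repairs this as well.

\medskip
Section~\ref{one} contains the definitions and the whole proof. In
Section~\ref{two} we deduce the description of ``natural'' equinumerosities by
ultrafilters. Section~\ref{three} gives the examples behind the two
corrections, together with some closing comments.

\section{Equinumerosities and gauge ideals}\label{one}

Tuples are nonempty finite sequences from $\N=\{0,1,\ldots\}$. (Admitting the
empty tuple would not affect the proof.) We write $xy$ for concatenation and
$0^k$ for a string of $k$ zeros, and $\subset$ denotes proper inclusion.

A set of tuples is \emph{finitary} if, for each $n$, only finitely many of its
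members have all their components $\le n$. The family $\WW$ of finitary sets
is closed under subsets, finite unions, and the product
$X\times Y=\{xy\mid x\in X,\ y\in Y\}$. The sets $X,Y$ are
\emph{multipliable} if $(x,y)\mapsto xy$ is one-to-one on pairs with $x\in X$
and $y\in Y$.

\begin{definition}
Given an equivalence relation $\eq$ on $\WW$, write $A\prec B$ if
$A\eq A'\subset B'\eq B$ for some $A',B'\in\WW$. The relation $\eq$ is an
\emph{equinumerosity} if the following hold for all sets in $\WW$.
\begin{description}
\item[\AP] $A\eq B$ if and only if $A\setminus B\eq B\setminus A$.
\item[\ZP] Exactly one of $A\eq B$, $A\prec B$, $B\prec A$ is true.
\item[\TP] $A\eq T[A]$ whenever $T$ is one-to-one on $A$ and sends each tuple
to a permutation of itself.
\item[\UP] $A\times\{n\}\eq A$ for every $n\in\N$.
\item[\PP] $A\times B\eq A'\times B'$ whenever $A\eq A'$, $B\eq B'$, and both
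pairs $A,B$ and $A',B'$ are multipliable.
\end{description}
The class $\nk(A)$ of $A$ is its \emph{numerosity}, and $\Nk=\WW/{\eq}$.
\end{definition}

We use formal series with integer coefficients in commuting indeterminates
$t_0,t_1,\ldots$. A series is \emph{non-negative} if all its coefficients are,
and \emph{positive} if in addition it is not $0$.

\smallskip\noindent
$\bullet$ $\FF$ is the ring of \emph{finitary series}, those which contain,
for each $n$, only finitely many monomials in $t_0,\ldots,t_n$.

\smallskip\noindent
$\bullet$ For $x=(x_1,\ldots,x_d)$ put $t_x=t_{x_1}\cdots t_{x_d}$. The
\emph{characteristic series} of $X\in\WW$ is $S_X=\sum_{x\in X}t_x\in\FF$.
Thus
\begin{equation}\label{char}
\begin{aligned}
S_{X\cup Y}&=S_X+S_Y &&\text{for disjoint } X,Y,\\
S_{X\times Y}&=S_X\,S_Y &&\text{for multipliable } X,Y.
\end{aligned}
\end{equation}

\noindent
$\bullet$ $\RR$ is the subring with identity of $\FF$ generated by the
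characteristic series, $\RP$ is the set of its positive series, and $\Ik_0$ is
the ideal of $\RR$ generated by all $t_n-1$.

\smallskip\noindent
$\bullet$ $\EE$ is the ring of finitary series not involving $t_0$, and $\EP$
is the semiring of its non-negative series. Each element of $\EE$ is a
difference of two elements of $\EP$.

\smallskip\noindent
$\bullet$ $\rho:\FF\to\EE$ is the substitution $t_0=1$. Since our series are
finitary, $\rho$ is a well defined ring homomorphism, and it sends positive
series to positive series. The \emph{content} of $X\in\WW$ is
$C_X=\rho(S_X)$. Its coefficients count the tuples of $X$ having a prescribed
multiset of non-zero components.

\begin{definition}
An ideal $\Ik\supseteq\Ik_0$ of $\RR$ is \emph{gauge} if
$\Ik\cap\RP=\emptyset$ and every $S\in\RR\setminus\Ik$ is congruent modulo
$\Ik$ to $P$ or to $-P$ for some $P\in\RP$.
\end{definition}

Any ideal $\Ik\supseteq\Ik_0$ determines an equivalence relation on $\WW$:
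\begin{equation}\label{corr}
X\eq_{\Ik}Y\iff S_X-S_Y\in\Ik .
\end{equation}
This relation satisfies \AP, \TP\ and \UP, because
\[
S_A-S_B=S_{A\setminus B}-S_{B\setminus A},\qquad S_{T[A]}=S_A,\qquad
S_{A\times\{n\}}-S_A=(t_n-1)S_A,
\]
and it satisfies \PP\ by \eqref{char}. For the converse we begin by showing
that zeros do not count.

\begin{lemma}\label{pad}
Let $\eq$ be an equivalence relation on $\WW$ satisfying \AP, \TP\ and \UP.
If $C_X=C_Y$, then $X\eq Y$.
\end{lemma}

\begin{proof}
For an arbitrary function $g:X\to\N$, consider the finitary sets
\[
X^g=\{x\,1\,0^{g(x)+1}\mid x\in X\},\qquad
Z=\{x\,1\,0^{k}\mid x\in X,\ 0\le k\le g(x)\}.
\]
The tuple $x\,1\,0^k$ determines $x$ and $k$, as one sees by locating its last
non-zero component. Hence
\[
Z\setminus(Z\times\{0\})=X\times\{1\},\qquad (Z\times\{0\})\setminus Z=X^g .
\]
Since $Z\eq Z\times\{0\}$ by \UP, we get $X\times\{1\}\eq X^g$ from \AP, and
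so $X\eq X^g$ by \UP\ again.

If $C_X=C_Y$, there is a bijection $f:X\to Y$ that preserves the multiset of
non-zero components of each tuple. Let $g(x)$ be the number of zeros in
$f(x)$, and let $h(f(x))$ be the number of zeros in $x$. Then the bijection
\[
x\,1\,0^{g(x)+1}\longmapsto f(x)\,1\,0^{h(f(x))+1}
\]
of $X^g$ onto $Y^h$ sends each tuple to a permutation of itself. By \TP, we
have $X\eq X^g\eq Y^h\eq Y$.
\end{proof}

So we are free to use the zeros as labels.

\begin{lemma}\label{real}
Given $P_1,\ldots,P_r\in\EP$ and $B\in\WW$, there are sets
$X_1,\ldots,X_r\in\WW$ with contents $P_1,\ldots,P_r$ that are pairwise
disjoint, pairwise multipliable, and disjoint from $B$.
\end{lemma}

\begin{proof}
Put the monomials of all the $P_l$, repeated according to their coefficients,
into a single finite or infinite list. Write the $i$th entry as $t_{w_i}$,
where $w_i$ is a possibly empty string of non-zero numbers. As $B$ is
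finitary, it contains only finitely many tuples $w_i0^k$ for each $i$. So we
can choose $k_1<k_2<\cdots$ with
\[
x_i=w_i\,0^{2^{k_i}}\notin B .
\]
Let $X_l$ consist of those $x_i$ whose entry came from $P_l$. The $x_i$ are
distinct, so the sets $X_l$ are pairwise disjoint. Each $X_l$ is finitary
because $P_l$ is, and has content $P_l$. For $i\ne j$ the number of zeros in
$x_ix_j$ is $2^{k_i}+2^{k_j}$, which determines $\{i,j\}$. Hence $X_l$ and
$X_m$ are multipliable for $l\ne m$.
\end{proof}

\begin{lemma}\label{ker}
If $S,S'\in\RR$ and $\rho(S)=\rho(S')$, then $S-S'\in\Ik_0$. Consequently,
modulo $\Ik_0$,
\begin{enumerate}
\item[(i)] every $S\in\RR$ is congruent to some $S_Y-S_X$;
\item[(ii)] every $P\in\RP$ is congruent to some $S_Z$, where $Z$ is nonempty
and disjoint from a prescribed set in $\WW$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{pad}, applied to $\eq_{\Ik_0}$, the rule
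$\sigma(C_X)=S_X+\Ik_0$ is unambiguous. By Lemma~\ref{real} and \eqref{char},
it defines a map on all of $\EP$ that preserves sums and products, and
$\sigma(1)=t_0+\Ik_0=1+\Ik_0$. Taking differences, we extend $\sigma$ to a
ring homomorphism $\EE\to\RR/\Ik_0$. Now $\sigma\circ\rho$ agrees with the
quotient map on the generators $S_X$, hence on all of $\RR$. This proves the
first assertion. For (i) and (ii), use Lemma~\ref{real} to write
$\rho(S)=C_Y-C_X$ and $\rho(P)=C_Z$, noting that $\rho(P)\neq0$.
\end{proof}

The correspondence between relations and ideals can now be obtained without
any reference to the ordering.

\begin{proposition}\label{ideals}
The map $\Ik\mapsto{\eq_\Ik}$ is a bijection from the ideals of $\RR$
containing $\Ik_0$ onto the equivalence relations on $\WW$ satisfying \AP,
\TP, \UP\ and \PP.
\end{proposition}

\begin{proof}
The map is one-to-one by Lemma~\ref{ker}(i). Let $\eq$ satisfy the four
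axioms. By Lemmas~\ref{pad} and~\ref{real}, the condition
\[
C_X\sim C_Y\iff X\eq Y
\]
defines an equivalence relation $\sim$ on $\EP$. Given $P,Q,H\in\EP$, take
sets $X,Y,Z$ with these contents as in Lemma~\ref{real}. Applying \AP\ to
$X\cup Z$ and $Y\cup Z$, and \PP\ to $X\times Z$ and $Y\times Z$, we obtain
\begin{equation}\label{cong}
P\sim Q\iff P+H\sim Q+H,\qquad\quad P\sim Q\ \Longrightarrow\ PH\sim QH .
\end{equation}

It follows that $\Jk=\{P-Q\mid P\sim Q\}$ is an ideal of $\EE$. Indeed, it is
closed under opposites by symmetry, under multiplication by $\EP$ by
\eqref{cong}, and under sums because $P\sim Q$ and $P'\sim Q'$ give
$P+P'\sim Q+P'\sim Q+Q'$. Moreover, for $P,Q\in\EP$,
\[
P-Q\in\Jk\iff P\sim Q .
\]
In fact, if $P-Q=P'-Q'$ with $P'\sim Q'$, then $P+Q'=Q+P'\sim Q+Q'$, and $Q'$
cancels by \eqref{cong}.

Hence the ideal $\Ik=\{S\in\RR\mid\rho(S)\in\Jk\}$ contains $S_X-S_Y$ exactly
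when $X\eq Y$. It contains $\Ik_0$, because
$\rho(t_n-1)=C_{\{(0,n)\}}-C_{\{0\}}\in\Jk$ by \UP.
\end{proof}

It remains to see what \ZP\ says about the ideal.

\begin{theorem}[Forti and Morana Roccasalvo]\label{main}
Condition \eqref{corr} gives a bijection between the gauge ideals of $\RR$ and
the equinumerosities on $\WW$.

Let $\Ik$ correspond to $\eq$, and let $\pi:\RR\to\RR/\Ik$ be the quotient
map. Then $\RR/\Ik$ is a discretely ordered ring with positive part
$\pi[\RP]$, and there is a unique map $j:\Nk\to\RR/\Ik$ such that
$j(\nk(X))=\pi(S_X)$ for all $X\in\WW$. It is an order isomorphism of $\Nk$,
ordered by $\prec$, onto the non-negative part of $\RR/\Ik$. In the ordered
semiring structure that $j$ induces on $\Nk$,
\begin{enumerate}
\item $\nk(X)+\nk(Y)=\nk(X\cup Y)$ for disjoint $X,Y$;
\item $\nk(X)\cdot\nk(Y)=\nk(X\times Y)$ for multipliable $X,Y$;
\item $\nk(X)<\nk(Y)$ if and only if $Y\eq Y'$ for some $Y'\supset X$.
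\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Ik$ be any ideal containing $\Ik_0$, and let $\eq$ be $\eq_\Ik$. Then
\begin{equation}\label{order}
X\prec Y\iff S_Y-S_X\in\RP+\Ik\iff Y\eq Y'\ \text{for some } Y'\supset X .
\end{equation}
Indeed, $X\eq X'\subset Y'\eq Y$ gives $S_Y-S_X\in S_{Y'\setminus X'}+\Ik$, so
the first condition implies the second. Given the second,
Lemma~\ref{ker}(ii) provides a nonempty $Z$, disjoint from $X$, with
$S_Y-S_X\in S_Z+\Ik$, and $Y'=X\cup Z$ witnesses the third. The third implies
the first by definition.

By \eqref{order} and Lemma~\ref{ker}(i), \ZP\ says that each $S\in\RR$ lies in
exactly one of
\[
\Ik,\qquad \RP+\Ik,\qquad -\RP+\Ik .
\]
As $\RP$ is closed under sums, these sets are pairwise disjoint if and only if
$\Ik\cap\RP=\emptyset$. That they cover $\RR$ is the other condition on a
gauge ideal. So \ZP\ holds if and only if $\Ik$ is gauge, and
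Proposition~\ref{ideals} yields the bijection.

Now let $\Ik$ be gauge. Since $\RP$ is also closed under products, the
partition above makes $\RR/\Ik$ an ordered ring. By Lemma~\ref{ker}(ii), its
non-negative elements are exactly the $\pi(S_Z)$ with $Z\in\WW$. If $z\in Z$,
then $\pi(S_Z)=1+\pi(S_{Z\setminus\{z\}})\ge1$, so the order is discrete. By
\eqref{corr}, the formula for $j$ defines a one-to-one map, and we have just
found its range. Finally, (1) and (2) follow from \eqref{char}, while (3) and
the preservation of order follow from \eqref{order}.
\end{proof}

\begin{remark}
Any two numerosities have disjoint multipliable representatives, by
Lemmas~\ref{pad} and~\ref{real}. So (1)--(3) determine the structure of $\Nk$.
Also $\pi(S_X)=|X|$ for finite $X$. Thus \cite[Theorem 1.9]{FM} follows too.
\end{remark}

\section{Natural equinumerosities and ultrafilters}\label{two}

The \emph{support} of a tuple is the set of its components. An equinumerosity
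is \emph{natural} if $X\eq T[X]$ for every one-to-one map $T$ on $X$ that
preserves the support of each tuple. We now derive the classification of these
relations \cite[Theorem 2.5 and Corollary 2.6]{FM}. This section is not needed
for Theorem~\ref{main}. Its tools, inclusion--exclusion and Lagrange's theorem
that every natural number is a sum of four squares, are the same as in
\cite{FM}.

Let $\LL$ be the set of finite subsets of $\N$. Define a ring homomorphism
$\Phi:\RR\to\Z^\LL$ by letting $\Phi(S)(F)$ be the value of $S$ when $t_n=1$
for $n\in F$ and $t_n=0$ otherwise. For $g\in\Z^\LL$ put
\[
m_g(F)=\sum_{G\subseteq F}(-1)^{|F\setminus G|}g(G),\qquad\text{so that}\qquad
g(F)=\sum_{G\subseteq F}m_g(G).
\]
If $g=\Phi(S)$, then $m_g(F)$ is the sum of the coefficients of those
monomials of $S$ whose set of variables is $\{t_n\mid n\in F\}$. For $S=S_X$
this is the number of tuples in $X$ with support $F$. These numbers can be
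prescribed arbitrarily in $\N$ for $F\neq\emptyset$, and adding a constant
takes care of $F=\emptyset$. Hence
\begin{equation}\label{range}
\Phi[\RP\cup\{0\}]=\{g\mid m_g\ge0\},\qquad \Phi[\RR]=\Z^\LL .
\end{equation}

\begin{definition}
An ultrafilter $\U$ on $\LL$ is \emph{fine} if $\{F\mid n\in F\}\in\U$ for all
$n$. It is \emph{gauge} if it is fine and every square in $\Z^\LL$ agrees
$\U$-almost everywhere with some $g$ such that $m_g\ge0$.
\end{definition}

\begin{theorem}\label{nat}
For an ultrafilter $\U$ on $\LL$, the condition
\begin{equation}\label{ultra}
X\eq Y\iff\{F\mid\Phi(S_X)(F)=\Phi(S_Y)(F)\}\in\U
\end{equation}
defines an equinumerosity if and only if $\U$ is gauge. This gives a bijection
between gauge ultrafilters and natural equinumerosities, and $\Phi$ induces an
isomorphism of ordered semirings $\Nk\cong\N^\LL/\U$.
\end{theorem}

\begin{proof}
Let $\Ik_\U$ be the ideal of all $S$ such that $\Phi(S)$ vanishes almost
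everywhere. It determines $\U$, because $\Phi$ is onto. If \eqref{ultra}
defines an equinumerosity, then $\{n\}\not\eq\emptyset$ for all $n$, so $\U$
is fine. For fine $\U$ we have $\Ik_0\subseteq\Ik_\U$, and $\Phi(P)>0$ almost
everywhere for all $P\in\RP$. So, by \eqref{range}, $\Ik_\U$ is gauge if and
only if every non-negative function agrees almost everywhere with some $g$
such that $m_g\ge0$. By Lagrange's theorem it suffices to require this of
squares. The first assertion now follows from Proposition~\ref{ideals} and
Theorem~\ref{main}, and so does the isomorphism, since
$\RR/\Ik_\U\cong\Z^\LL/\U$ as ordered rings. The relation \eqref{ultra} is
natural, as $\Phi(S_X)$ depends only on the number of tuples of each support.

Conversely, let $\eq$ be natural, with gauge ideal $\Ik$. We must show that
$\Ik=\Ik_\U$ for some $\U$. Suppose first that $\Phi(S)=0$, and write
$\rho(S)=C_X-C_Y$. For any $S'\in\RR$ the function $\Phi(t_0S')$ depends only
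on $\rho(S')$, so
\[
\Phi(S_{X\times\{0\}})-\Phi(S_{Y\times\{0\}})=\Phi(t_0S)=0 .
\]
Thus $X\times\{0\}$ and $Y\times\{0\}$ have equally many tuples of each
support. Hence $X\eq Y$, and $S\in\Ik$ by Lemma~\ref{ker}.

Therefore $\pi=\psi\circ\Phi$ for a homomorphism $\psi:\Z^\LL\to\RR/\Ik$. The
only idempotents of an ordered ring are $0$ and $1$, so the sets whose
characteristic functions are sent to $1$ form an ultrafilter $\U$. Given
$f\in\Z^\LL$, let $e$ be the characteristic function of $\{F\mid f(F)\ne0\}$.
Then $f=fe$, and $f^2-e$ is a sum of four squares, so that
$0\le\psi(e)\le\psi(f)^2$. Hence $\psi(f)=0$ if and only if $\psi(e)=0$, that
is, if and only if $f$ vanishes almost everywhere. So $\Ik=\Ik_\U$.
\end{proof}

\section{Final remarks}\label{three}

Besides being presented as the ring generated by the characteristic series,
$\RR$ is described in \cite{FM} as the set of series that have bounded degree
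in each variable and whose coefficient at $\prod t_i^{a_i}$ is at most
$b\,(\sum a_i)!/\prod a_i!$ in absolute value, for some $b\in\N$. All such
series belong to our $\RR$: their positive and negative parts split into a
constant and at most $b$ characteristic series. But this set cannot be the
ring of the theorem. It omits $\sum_{n\ge1}t_nt_0^n$, which is the
characteristic series of a finitary set. It also contains
\[
S=\sum_{n\ge1}(t_n+t_n^2+\cdots+t_n^n)
\]
but not $S^2$, where $t_n^{n+1}$ has coefficient $n$.

The choice of ring is in fact not delicate. Theorem~\ref{main} remains true if
$\RR$ is replaced by the ring $\FF$ of all finitary series, with positive
series and $\Ik_0$ taken in $\FF$. The generators of $\RR$ were used only for
the first assertion of Lemma~\ref{ker}, and in $\FF$ that assertion is
immediate, because $S-\rho(S)$ is divisible by $t_0-1$.

In \cite[Proposition 1.3]{FM}, copies of $A$ are produced by appending one and
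the same string to all its tuples. It is asserted, in particular, that
$A\times\{0\}^h\times\{1\}^k$ avoids a given $B\in\WW$ for large $h,k$. This
fails for $A=\N$ and the finitary set $B=\{n\,0^h1^k\mid h,k\le n\}$, since
the two sets then meet for all $h,k$. Lemmas~\ref{pad} and~\ref{real} show
that disjoint multipliable copies do exist, once the appended string may
depend on the tuple.

Finally, our argument concerns only the classification of equinumerosities. We
make no claim on the question, raised in \cite{FM}, of whether their existence
is provable in \textsf{ZFC}.

\end{document}
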